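\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\h}{\mathfrak h}
\newcommand{\hz}{\mathfrak h_{\mathbb Z}}
\newcommand{\g}{\mathfrak g}
\newcommand{\sln}{\mathfrak{sl}_N}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mT}{\mathcal T}
\newcommand{\mH}{\mathcal H}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\Hr}{\mathcal H^{\rm reg}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\res}{Res}

\title{Elliptic current algebra symmetry\\ of the Baxter-Belavin model at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a non-abelian symmetry algebra of the eight-vertex model and of
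Belavin's ${\rm GL}_N$ model at roots of unity. It is the Lie algebra of elliptic
$\sln$ currents on an isogenous curve, and it takes the place of the loop algebra known for
the six-vertex model. The currents are logarithmic derivatives of transfer matrices with
cyclic auxiliary spaces. Regrouping the factorized $L$-operators into a
Ruijsenaars-Schneider chain, we show that these transfer matrices are permuted by the same
rule as classical Lax matrices, which gives the commutation relations. The algebra acts on an
explicitly defined subspace of states. For the homogeneous eight-vertex model with an even
number of sites and generic modulus, this subspace is the whole space. We also describe the
multiplets of the eight-vertex model and prove that the multiplicities are divisible by $2^m$,
where $m$ counts complete strings.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to find the symmetry algebra behind the degeneracies of the
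eight-vertex model \cite{Bax72} at roots of unity. We work with Belavin's ${\rm GL}_N$ model
\cite{Bel}, of which the eight-vertex model is the case $N=2$. The argument has two parts. In
sections 2 and 3 we attach a quantum transfer matrix to each classical elliptic Lax matrix
with one pole and prove an exchange relation for these operators. In sections 4 and 5 we
extract a Lie algebra from this relation and describe its action on the eigenspaces.

The degeneracies were already seen by Baxter \cite{Bax73}. For the six-vertex model they were
explained by Deguchi, Fabricius and McCoy \cite{DFM}, who found an action of the
$\mathfrak{sl}_2$ loop algebra in the sectors of commensurate spin; see \cite{KM} for higher
rank and \cite{Deg07} for the highest weight vectors. In the eight-vertex model there is no
conserved spin, and the construction by divided powers is not available. Nevertheless the
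degeneracies persist. Deguchi constructed families of degenerate eigenvectors \cite{Deg02}.
Fabricius and McCoy observed that the multiplicities are powers of two governed by complete
strings \cite{FM03}, and found an operator which adds a string to a Bethe vector \cite{FM06}.
This operator depends on the Bethe roots. As far as we know, the algebra which should replace
the loop algebra has remained unknown.

Let us describe the method and the results. Zabrodin and Zotov \cite{ZZ} write each Lax matrix
of the classical elliptic spin chain in the factorized form $g\,e^{P}g^{-1}$, where $g$ is the
IRF-Vertex intertwining matrix, and join the factor $g^{-1}$ of one site with the factor $g$ of
the next. The resulting matrices are of Cauchy type and define the Ruijsenaars-Schneider chain.
We apply this regrouping twice: to quantum $L$-operators at a root of unity, and to classical
Lax matrices on an isogenous curve. The two calculations turn out to match exactly.

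Let $\tau$ be the modulus. Throughout the paper the parameter $\eta$ of the $R$-matrix and the
number of sites $n$ satisfy
\begin{equation}\label{root}
\hbar:=N\eta=\kappa/\ell,\qquad \kappa,\ell\in\ZZ,\quad \gcd(\kappa,\ell)=1,\quad \ell\ge2,
\qquad N\mid n .
\end{equation}
Any point $\eta$ of finite order becomes rational after a change of basis in the lattice of
periods. The transfer matrix $t(z)$ acts in $\mH=(\CC^N)^{\otimes n}$ and may have arbitrary
inhomogeneities $z_1,\dots,z_n$. We introduce operators $\mT(a,b;q,\mu)$ in $\mH$, given by the
finite sum (\ref{paths}), and $N\times N$ matrices
\begin{equation}\label{lax}
\mL(z)=\mL(z;a,b;q,\mu)=G(z-a,q)\,\diag(\mu)\,G^{-1}(z-b,q),
\end{equation}
where $G$ is the intertwining matrix on the curve $\CC/\Gamma$,
$\Gamma=\frac1{N\ell}\ZZ+\frac\tau N\ZZ$. Here $a,b\in\CC$, and $q,\mu$ are coordinates and
exponentiated momenta. We prove the following statements.

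\medskip\noindent{\bf (I)} {\it For admissible parameters (section \ref{s:perm}), the
refactorization $\mL_1\mL_2=\mL_2'\mL_1'$, in which $\mL_i'$ has the same $a_i,b_i$ as $\mL_i$,
implies $\mT_1\mT_2=\mT_2'\mT_1'$.}

\medskip
The operators $\mT_0(a)=\mT(a,a;q,1)$ are independent of $q$ and commute. Let $\Hr\subset\mH$ be
the sum of their joint generalized eigenspaces whose eigenvalue is not identically zero in $a$.

\medskip\noindent{\bf (II)} {\it The subspace $\Hr$ is nonzero and invariant under $t(z)$. The
logarithmic derivative of $\mT(a,a;q,\mu)$ at $\mu=1$ defines a meromorphic function $J(a)$ with
values in $\sln\otimes{\rm End}\,\Hr$, and
\begin{equation}\label{gaudin}
[J_1(a),J_2(c)]=[r_{12}(a-c),J_1(a)+J_2(c)],
\end{equation}
where $r_{12}$ is the classical elliptic $r$-matrix on $\CC/\Gamma$. Thus we get a
representation $\pi$ of the elliptic current algebra. It is nontrivial for $n\ge N\ell$, and
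\begin{equation}\label{sym}
t(z)\,\pi(X)=\pi\bigl(X(\,\cdot-\eta)\bigr)\,t(z).
\end{equation}
In particular, $\pi$ commutes with the Hamiltonian of the spin chain and with all products of
$N$ transfer matrices. If $N\mid\kappa$, it commutes with $t(z)$ itself.}

\medskip\noindent{\bf (III)} {\it On $\Hr$ we have $\mT(a,b;q,\mu)=C(a,b)\,\rho(\hat\mL)$. Here
$\rho$ is the group representation which integrates $\pi$, $\hat\mL=\mL/(\det\mL)^{1/N}$, and
the operators $C(a,b)$ commute with $\pi$ and with each other.}

\medskip\noindent{\bf (IV)} {\it Let $N=2$. For the homogeneous chain $\Hr=\mH$ for all $\tau$
outside a discrete set. For any $\tau$ and $z_s$, the multiplets in $\Hr$ are tensor products of
evaluation modules of spins $m_c/2$ at points $c\in\CC/\Gamma$. On a multiplet, the fused transfer
matrix (\ref{D}) equals, up to a constant involution,
\begin{equation}\label{QQP}
d(a)=\mQ(a)^2\prod_c\Delta(c-a)^{m_c},
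\end{equation}
where $\mQ$ is entire and $\Delta$ is a theta function with simple zeros on $\Gamma$. If the zeros
of $d$ of odd order form $m$ complete strings, the dimension of the corresponding generalized
eigenspace is divisible by $2^m$.}

\medskip
Several ingredients are borrowed. The factorized $L$-operator is due to Hasegawa \cite{Has}, see
also \cite{QF}. For $N=2$ it is Sklyanin's $L$-operator \cite{Skl}, whose cyclic form was used in
\cite{HY}. Intertwiners were built from elementary permutations of parameters in \cite{DKK,DS},
and our kernels are root of unity versions of those in \cite{SW,BS}. In the trigonometric case it
is known that cyclic representations are labelled by classical data which are permuted by
refactorization \cite{Tar,Res}. Korff \cite{Korff} related the degeneracies of the six-vertex
model to cyclic auxiliary spaces, and derivatives of such transfer matrices appear in
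\cite{ZMP,Miao}. The algebra (\ref{gaudin}) is that of the elliptic Gaudin model \cite{RSTS,ST}.
What is new is its action as a symmetry of the vertex model, together with (III) and (IV).

We do not prove that $\Hr=\mH$ for $N>2$, nor that a multiplet occurs in its eigenspace only once.
Appendix A collects the theta function identities, and Appendix B identifies our $R$-matrix with
the standard one.

\section{The vertex model and cyclic transfer matrices}

\subsection{The $R$-matrix and the intertwining matrix}

Put $e(u)=e^{2\pi iu}$, $\Lambda=\ZZ+\tau\ZZ$ and $\delta=\hbar-\eta$. The theta function
$\theta(u)$, the column vector $f(u)$ of theta functions of order $N$ and the matrices $Q_1,Q_2$
are defined in Appendix A. Let $\h=\{q\in\CC^N:\sum q_j=0\}$ and $\hz=\h\cap\ZZ^N$. Let
$\epsilon_j\in\h$ be the vector with components $\delta_{jk}-1/N$.

The intertwining matrix $g(z,q)$, $q\in\h$, has columns $f(z+q_1),\dots,f(z+q_N)$. The rows
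$\bar f_j(z,q)$ of its inverse are given by the interpolation formula
\begin{equation}\label{interp}
\bar f_j(z,q)f(v)=\frac{\theta(v-z-q_j+Nz)}{\theta(Nz)}
\prod_{m\ne j}\frac{\theta(v-z-q_m)}{\theta(q_j-q_m)} .
\end{equation}
We take the IRF-Vertex relation \cite{Bax73,JMO}, in the form of \cite{SU}, as the definition of
the $R$-matrix. With $\phi(x,w)=\theta(x+w)/(\theta(x)\theta(w))$ and $z=z_1-z_2$ it reads
\begin{equation}\label{R}
\begin{split}
\check R(z)\,f(z_1+u)\otimes f(z_2+v-\eta)={}&\phi(Nz,u-v)\,f(z_2+u)\otimes f(z_1+v-\eta)\\
&-\phi(\hbar,u-v)\,f(z_2+v)\otimes f(z_1+u-\eta).
\end{split}
\end{equation}
The Baxter-Belavin $R$-matrix is $R=P\check R$, where $P$ is the permutation. The commuting
transfer matrices of the model are
\[
t(z)=\tr_0{\bf R}(z),\qquad {\bf R}(z)=R_{10}(z_1-z)\cdots R_{n0}(z_n-z).
\]

\subsection{The factorized $L$-operator}

Let $T_j$ be the shift $q\mapsto q+\hbar\epsilon_j$, and set
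\begin{equation}\label{L}
L(z)=L(z;a,b)=\sum_{j=1}^N f(z-a+q_j)\,\bar f_j(z-b,q)\,T_j .
\end{equation}

\paragraph{The $RLL$ relation.} Consider the basis
$f(z_1+q_i)\otimes f(z_2+(q+\hbar\epsilon_i)_j)$ of $\CC^N\otimes\CC^N$. Use (\ref{R}) with
$u=q_i$, $v=q_j+\hbar\delta_{ij}$, and note that $\phi(\hbar,-\hbar)=0$. We see that $\check R$
sends the vector with label $(i,j)$ to a combination of the vectors $(i,j)$ and $(j,i)$ of the basis
with $z_1,z_2$ interchanged. The coefficients depend only on $q$ and $z_1-z_2$. The product
$L_1(z_1)L_2(z_2)$ is the sum over $(i,j)$ of the basis vector at $z_{1,2}-a$, times the dual
covector at $z_{1,2}-b$, times $T_iT_j$. Hence
\begin{equation}\label{RLL}
R_{12}(z_1-z_2)L_1(z_1)L_2(z_2)=L_2(z_2)L_1(z_1)R_{12}(z_1-z_2).
\end{equation}

\paragraph{Inversion.} Let $\mathsf T=\diag(T_1,\dots,T_N)$. The row
$\bar f_j(z,q-\hbar\epsilon_j)$ annihilates $f(z+\eta+q_m)$ for $m\neq j$, so it is proportional to
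$\bar f_j(z+\eta,q)$. Therefore $L(z)=g(z-a,q)\,\mathsf T\,\mathsf c\,g^{-1}(z-b+\eta,q)$ with a
diagonal matrix $\mathsf c$, and $L(z)$ is invertible for generic $z$. Next,
$f(z+q_j)T_j=T_jf(z-\delta+q_j)$, so the matrix transpose of $L$ is
$L^t=g^t(z-b,q)^{-1}\,\mathsf T\,g^t(z-a-\delta,q)$. If $L^-$ denotes (\ref{L}) with $-\hbar$ in
place of $\hbar$, this gives
\begin{equation}\label{inv}
L^t(z;a,b)^{-1}=(L^-)^t(z-\delta;b,a).
\end{equation}

\paragraph{Cyclic auxiliary spaces.} Put
\[
\Theta(u)=\prod_{k=0}^{\ell-1}\theta(u+k\hbar)=\theta(\ell u|\ell\tau).
\]
Call $q\in\h$ {\it regular} if $\Theta(q_i-q_j)\ne0$ for $i\ne j$. For regular $q$,
$\mu\in(\CC^*)^N$ and $s\in\ZZ/N$, let $W_s(q,\mu)$ be the space of functions $\Psi$ on
$\Omega_s(q)=q+\hbar(s\epsilon_1+\hz)$ such that
\[
\Psi(x+\ell\hbar w)=\mu^w\Psi(x),\qquad w\in\hz,\quad \mu^w=\prod_j\mu_j^{w_j}.
\]
It has dimension $\ell^{N-1}$ and does not change when $\mu$ is rescaled. The coefficients of $L$
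are $\hz$-periodic and $\ell\hbar\in\ZZ$, so the entries of $L$ map $W_{s+1}$ to $W_s$. The cyclic
transfer matrix is the trace of ${\bf L}=L_1(z_1)\cdots L_n(z_n)$ over $W_0(q,\mu)$:
\begin{equation}\label{paths}
\mT(a,b;q,\mu)=\sum_{x^1}\ \sum_{j_1,\dots,j_n}\mu^w\,
\bigotimes_{s=1}^n f(z_s-a+x^s_{j_s})\,\bar f_{j_s}(z_s-b,x^s).
\end{equation}
Here $x^1$ runs over $\Omega_0(q)$ modulo $\ell\hbar\hz$ and $x^{s+1}=x^s+\hbar\epsilon_{j_s}$. The
second sum is restricted by $\sum_s\epsilon_{j_s}=\ell w$ with $w\in\hz$. Thus $w$ is the winding
number of a closed path.

Relation (\ref{RLL}) in the spaces $s,0$ gives $L_0(z){\bf L}{\bf R}(z)={\bf R}(z){\bf L}L_0(z)$. Here
$\bf L$ acts in $W_1$ on the left and in $W_0$ on the right. Since $L_0(z)$ is invertible, taking
traces gives
\begin{equation}\label{Tt}
\mT(a,b;q+\hbar\epsilon_1,\mu)\,t(z)=t(z)\,\mT(a,b;q,\mu).
\end{equation}

\subsection{The classical Lax matrix}

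Let $F(u)=f(\ell u|\ell\tau)$, and let $G(z,q)$ be the matrix with columns $F(z+q_j)$. All
identities for $f,g,\theta$ hold for $F,G,\Theta$, with $\Lambda$ replaced by
$N\Gamma=\frac1\ell\ZZ+\tau\ZZ$. The matrix (\ref{lax}) is the factorized Lax matrix of \cite{ZZ}
on this curve. By (\ref{det}),
\begin{equation}\label{detL}
\det\mL=\frac{\Delta(z-a)}{\Delta(z-b)}\prod_j\mu_j,\qquad
\Delta(z)=e\bigl(\tfrac12N(N-1)\ell z\bigr)\,\Theta(Nz).
\end{equation}
Since $F(u+\hbar)=F(u)$ and $F(u+\eta)=Q_1^\kappa F(u)$, the shift in (\ref{Tt}) acts on $\mL$ by
\begin{equation}\label{shiftL}
\mL(z;a,b;q+\hbar\epsilon_1,\mu)=Q_1^{-\kappa}\,\mL(z;a,b;q,\mu)\,Q_1^{\kappa}.
\end{equation}

\paragraph{Hyperplanes.} Define the covector $\psi(q)$ by $\psi(q)F(u)=\prod_j\Theta(u-q_j)$, and let
$H(q)$ be its kernel. The map $q\mapsto H(q)$ identifies the quotient of $\h$ by
$\mathsf W=S_N\ltimes(N\Gamma\otimes\hz)$ with the space $\PP^{N-1}$ of hyperplanes. For regular $q$,
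the image of $G(0,q)$ is $H(q)$. By (\ref{interp}), $H(q)$ is also the kernel of the residue of
$G^{-1}(z,q)$ at $z=0$. Hence, if $a\not\equiv b$ modulo $\Gamma$,
\begin{equation}\label{H}
{\rm im}\,\mL(a)=H(q)=\ker\res_{z=b}\mL(z).
\end{equation}

\paragraph{Change of the base point.} Both $\mT$ and $\mL$ are invariant under simultaneous
permutations of $q$ and $\mu$. They are also invariant under $q\mapsto q+\alpha/\ell$, $\alpha\in\hz$,
because $\frac1\ell\hz=\hbar\hz+\hz$. The shift $q\mapsto q+\tau\alpha$ multiplies the $j$-th term of
(\ref{L}) by $e(N(a-b)\alpha_j)$. In both (\ref{paths}) and (\ref{lax}) it is therefore equivalent to
$\mu_j\mapsto\mu_je(\ell N(a-b)\alpha_j)$. So $q$ may be replaced by any point of its $\mathsf W$-orbit,
with a suitable change of $\mu$, without changing $\mT$ or $\mL$.

\section{The chain on two sites}

Let $\mL_1,\mT_1$ have parameters $(a_1,b_1;q,\mu)$, and let $\mL_2,\mT_2$ have parameters
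$(a_2,b_2;y,\nu)$. The product $\mT_1\mT_2$ is the transfer matrix of the $L$-operator
\[
\mathsf L(z)=L^{(q)}(z;a_1,b_1)\,L^{(y)}(z;a_2,b_2)
\]
on the spaces $W_s(q,\mu)\otimes W_s(y,\nu)$; the superscript shows the variable. We call two
$L$-operators $L,L'$ {\it equivalent} if $L(z)K_{s+1}=K_sL'(z)$ with invertible maps $K_s$,
$s\in\ZZ/N$, independent of $z$. Equivalent $L$-operators have equal transfer matrices.

We use solutions of $\gamma(u+\hbar)=\theta(u)\gamma(u)$ on classes $u_0+\hbar\ZZ$ with
$\Theta(u_0)\ne0$. They satisfy
\begin{equation}\label{gamma}
\gamma(u+\ell\hbar)=\Theta(u)\gamma(u),
\end{equation}
and $\Theta$ is constant on the class. In the products below, each factor $\gamma$ is such a solution,
normalized to $1$ at the base points.

\subsection{Regrouping of the factors}

As in \cite{ZZ}, we join the two inner factors of $\mathsf L$. Put $c=b_1-a_2$ and $\zeta=z-b_1$. By
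(\ref{interp}),
\begin{equation}\label{cauchy}
\bar f_j(z-b_1,q)f(z-a_2+y_k)=\frac{\theta(y_k-q_j+c+N\zeta)}{\theta(N\zeta)}
\prod_{m\ne j}\frac{\theta(y_k-q_m+c)}{\theta(q_j-q_m)} .
\end{equation}
Up to diagonal factors, this is the Lax matrix of the Ruijsenaars-Schneider chain. For
$h=\prod_{i,m}\gamma(y_i-q_m+c)$ we have
\[
h\,T^{(q)}_jT^{(y)}_k\,h^{-1}=
\frac{\prod_{i\ne k}\theta(y_i-q_j+c-\hbar)}{\prod_{m\ne j}\theta(y_k-q_m+c)}\,T^{(q)}_jT^{(y)}_k .
\]
Conjugation by $h$ thus turns (\ref{cauchy}) into
$\beta_kf(z-a_2-\delta-q_j)/\prod_{m\ne j}\theta(q_j-q_m)$, where the covector $\beta_k$ is defined by
\[
\beta_kf(v)=\frac{\theta(v+y_k+\delta+(N-1)\zeta)}{\theta(N\zeta)}\prod_{i\ne k}\theta(v+y_i-\zeta-\eta).
\]
The definition is correct because the shifts of $v$ add up to $\delta-(N-1)\eta=0$. We obtain
\begin{equation}\label{regroup}
h\,\mathsf L(z)\,h^{-1}=M(z;a_1,a_2)\,\bar M(z;b_1,b_2),
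\end{equation}
\begin{equation}\label{M}
M(z;a,a')=\sum_j\frac{f(z-a+q_j)\otimes f(z-a'-\delta-q_j)}{\prod_{m\ne j}\theta(q_j-q_m)}\,T^{(q)}_j,
\qquad
\bar M=\sum_k\beta_k\otimes\bar f_k(z-b_2,y)\,T^{(y)}_k ,
\end{equation}
where $\beta_k$ is contracted with the second tensor factor of $M$. The point is that $\bar M$ contains
none of $a_1,a_2,q$. By (\ref{gamma}), the right-hand side of (\ref{regroup}) acts on
$W_s(q,\tilde\mu)\otimes W_s(y,\tilde\nu)$ with
\begin{equation}\label{tilde}
\tilde\mu_j=\mu_j\prod_i\Theta(y_i-q_j+c)^{-1},\qquad \tilde\nu_k=\nu_k\prod_m\Theta(y_k-q_m+c).
\end{equation}

\paragraph{The classical counterpart.} Define $\mM$ and $\bar\mM$ by the same formulas as $M$ and
$\bar M$, with $f,\theta$ replaced by $F,\Theta$, with $\delta,\eta$ replaced by $0$, and with the shift
operators replaced by $\tilde\mu_j,\tilde\nu_k$. It follows from (\ref{tilde}) that
$\mu_j\nu_k\prod_{m\ne j}\Theta(y_k-q_m+c)=\tilde\mu_j\tilde\nu_k\prod_{i\ne k}\Theta(y_i-q_j+c)$.
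Formula (\ref{cauchy}) for $F$ then gives
\begin{equation}\label{clregroup}
\mL_1\mL_2=\mM(z;a_1,a_2;q,\tilde\mu)\,\bar\mM(z;b_1,b_2;y,\tilde\nu).
\end{equation}

\paragraph{Coinciding sites.} Let $a_1=b_1=b_2=a$. Given $\lambda\in(\CC^*)^N$, define $y$ and $c$ by
$y_j-q_j+c=\eps\lambda_j$. Keep $\tilde\mu,\tilde\nu$ fixed and let $\eps\to0$. The transfer matrix of
$M\bar M$ has a limit independent of $\lambda$. Up to common factors, $\mu_j$ tends to
$\lambda_j\tilde\mu_j\prod_{i\ne j}\Theta(q_i-q_j)$ and $\nu_k$ tends to
$\lambda_k^{-1}\tilde\nu_k\prod_{m\ne k}\Theta(q_k-q_m)^{-1}$. Hence the product of the two limiting
transfer matrices depends on $\mu,\nu$ only through the componentwise product $\mu\nu$:
\begin{equation}\label{torus}
\mT(a,a;q,\mu)\,\mT(a,a;q,\nu)=\mT(a,a;q,1)\,\mT(a,a;q,\mu\nu).
\end{equation}

\subsection{The Fourier transformation}\label{s:fourier}

We now interchange $a$ and $a'$ in $M$. Put $\sigma=a-a'$ and take generic $q,q'\in\h$. For
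$x\in\Omega_s(q)$ and $x'\in\Omega_s(q')$ let
\[
K(x,x')=\prod_{j,k}\gamma(x'_k-x_j+\sigma),\qquad \omega(x')=\prod_{i\ne k}\gamma(x'_i-x'_k)^{-1},
\]
\begin{equation}\label{mumu}
\mu_j=\prod_k\Theta(q'_k-q_j+\sigma)^{-1},\qquad
\mu'_k=\prod_j\Theta(q'_k-q_j+\sigma)^{-1}\prod_{i\ne k}\frac{\Theta(q'_k-q'_i)}{\Theta(q'_i-q'_k)} .
\end{equation}
By (\ref{gamma}), the formula $(K_s\Psi)(x)=\sum_{x'}K(x,x')\omega(x')\Psi(x')$, with the sum taken
modulo $\ell\hbar\hz$, defines a map $K_s:W_s(q',\mu')\to W_s(q,\mu)$.

\paragraph{The intertwining property.} Let $x\in\Omega_s(q)$, $x'\in\Omega_{s+1}(q')$ and
$K_0=\prod_{j,k}\gamma(x'_k-x_j+\sigma+\eta)$. The difference equation for $\gamma$ gives
\begin{gather*}
K(x+\hbar\epsilon_j,x')=\frac{K_0}{\prod_k\theta(x'_k-x_j+\sigma-\delta)},\qquad
K(x,x'-\hbar\epsilon_k)=\frac{K_0}{\prod_j\theta(x'_k-x_j+\sigma-\delta)},\\
\frac{\omega(x'-\hbar\epsilon_k)}{\prod_{i\ne k}\theta(x'_k-x'_i-\hbar)}=
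\frac{\omega(x')}{\prod_{i\ne k}\theta(x'_i-x'_k)} .
\end{gather*}
Compare the coefficients of $K_0\,\omega(x')\Psi(x')$ on the two sides of
\begin{equation}\label{MK}
M(z;a,a')\,K_{s+1}=K_s\,M(z;a',a).
\end{equation}
They are the two sides of the identity (\ref{resid}) with $A=z-a$, $B=z-a'-\delta$, so (\ref{MK}) holds.
The same identity for $F$, with $A=z-a$ and $B=z-a'$, says that
\begin{equation}\label{clfourier}
\mM(z;a,a';q,\mu)=\mM(z;a',a;q',\mu').
\end{equation}

\paragraph{Invertibility.} Put $q'=q$ and let $\sigma\to0$. The factors of $K(x,x')$ with $j\ne k$ have
finite nonzero limits. Write $x'-x=\hbar d$, $d\in\hz$. The factor with $j=k$ has order
$\lceil d_k/\ell\rceil$ in $\sigma$. Since $\sum d_k=0$, the total order is zero for $d\in\ell\hz$ and
positive otherwise. So $K_s$ tends to an invertible diagonal matrix. Its determinant is meromorphic in
$(\sigma,q,q')$, hence $K_s$ is invertible for generic parameters.

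Finally, almost every $\mu$ is proportional to one of the form (\ref{mumu}). Indeed, $\mu_j^{-1}$ are
the values of $\prod_k\Theta(u+q'_k)$ at the points $u=\sigma-q_j$. For $\Theta(N\sigma)\neq 0$ a theta
function of order $N$ can be interpolated uniquely at these points, and its zeros give $q'$. In the same
way $q$ is recovered from $(q',\mu')$. We conclude that for almost all parameters $M(z;a,a')$ is
equivalent to an operator $M(z;a',a)$ with the same classical matrix.

\subsection{Permutation of the sites}\label{s:perm}

Apply (\ref{regroup}), then (\ref{MK}), and then (\ref{regroup}) backwards. This interchanges $a_1$ and
$a_2$ in $\mathsf L$. By (\ref{clregroup}) and (\ref{clfourier}) the classical product does not change:
\begin{equation}\label{aswap}
\begin{split}
\mT(a_1,b_1;q,\mu)\,\mT(a_2,b_2;y,\nu)&=\mT(a_2,b_1;q'',\mu'')\,\mT(a_1,b_2;y,\nu''),\\
\mL(a_1,b_1;q,\mu)\,\mL(a_2,b_2;y,\nu)&=\mL(a_2,b_1;q'',\mu'')\,\mL(a_1,b_2;y,\nu'').
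\end{split}
\end{equation}
To interchange $b_1$ and $b_2$ we use (\ref{inv}). It shows that the transpose of
$\mathsf L^t(z)^{-1}$ is
\[
L^{-(y)}(z-\delta;b_2,a_2)\,L^{-(q)}(z-\delta;b_1,a_1).
\]
When $\hbar$ changes sign, the multipliers $\mu,\nu$ are inverted, so the classical product for this
operator is $\mL_2^{-1}\mL_1^{-1}$. We apply the previous equivalence, with $-\hbar$, to this operator.
Transposition and inversion preserve equivalence, so $b_1$ and $b_2$ are interchanged in $\mathsf L$,
again with the same classical product.

Each step transforms the parameters locally biholomorphically outside a set of measure zero. Composing
the steps, we find for almost all parameters $q',\mu',y',\nu'$ such that
\begin{equation}\label{exch}
\mL_1\mL_2=\mL_2'\mL_1',\qquad \mT_1\mT_2=\mT_2'\mT_1' ,
\end{equation}
where the primed objects have parameters $(a_1,b_1;q',\mu')$ and $(a_2,b_2;y',\nu')$. From now on
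$\prod\mu_j=\prod\nu_j=1$. By (\ref{detL}) we may require the same of $\mu',\nu'$.

\paragraph{Special values of the parameters.} We shall need (\ref{exch}) also for $a_i=b_i$. Take the
image at $z=a_2$ and the kernel of the residue at $z=b_1$ in the first relation (\ref{exch}). By (\ref{H}),
\begin{equation}\label{HH}
H(y')=\mL_1(a_2)H(y),\qquad H(q')=\mL_2(b_1)^{-1}H(q).
\end{equation}
The relation itself then reads
\begin{equation}\label{mn}
G^{-1}(z-a_2,y')\,\mL_1\mL_2\,G(z-b_1,q')=\diag(\nu')\,\mathcal C(z)\diag(\mu'),
\end{equation}
where $\mathcal C(z)=G^{-1}(z-b_2,y')G(z-a_1,q')$. Call the parameters {\it admissible} if
\begin{itemize}\itemsep0pt
\item neither of $a_1,b_1$ is congruent modulo $\Gamma$ to $a_2$ or $b_2$;
\item the points $q',y'$ defined by (\ref{HH}) are regular;
\item no entry of $\mathcal C(z)$ vanishes identically.
\end{itemize}
Near an admissible point choose $q',y'$ holomorphically; by section 2.3 the choice within the
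$\mathsf W$-orbits is irrelevant. Divide the entries of the left-hand side of (\ref{mn}) by those of
$\mathcal C$. The resulting matrix is holomorphic in the parameters, and on a dense set it is independent
of $z$ and of rank one. By continuity it is independent of $z$ and of rank at most one everywhere. It has
no zero row or column, because the left-hand side of (\ref{mn}) is invertible. So it has the form
$\nu'_k\mu'_j$ with locally holomorphic $\mu',\nu'$, unique up to an $N$-th root of unity. Both relations
(\ref{exch}) extend by continuity to all admissible parameters. This proves (I).

\section{The elliptic current algebra}

Let $\g$ be the Lie algebra of meromorphic functions $X:\CC\to\sln$ such that
\[
X\bigl(z+\tfrac1{N\ell}\bigr)=Q_1X(z)Q_1^{-1},\qquad X\bigl(z+\tfrac\tau N\bigr)=Q_2X(z)Q_2^{-1}.
\]
We write this as $X(z+\omega)=\Ad_\omega X(z)$, $\omega\in\Gamma$. The components of $X$ in the basis
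$Q_1^iQ_2^j$ are sections of nontrivial line bundles of degree zero on $\CC/\Gamma$. Hence any finite
collection of principal parts belongs to exactly one element of $\g$. Let $X_a^A$ be the element whose
only pole is a simple pole at $a$ with residue $A$. Then $X^A_a(z)=\tr_2(r_{12}(z-a)A_2)$, where $r_{12}$
is the $\sln$-valued classical elliptic $r$-matrix.

We shall use the following {\it spanning property}. If $\Sigma\subset\CC/\Gamma$ is finite and $U$ is an
infinite set disjoint from it, then the jets of a given order of the $X_a^A$, $a\in U$, span all jets on
$\Sigma$. Indeed, any linear functional on the jets is $X\mapsto\sum_\Sigma\res\tr(XY)$, where $Y\in\g$
has poles only in $\Sigma$. Its value on $X_a^A$ is $-\tr AY(a)$. If this vanishes for all $A$ and all
$a\in U$, then $Y=0$.

\subsection{Expansion near the identity}

Let $a=b$ and $\mu=e^p$, $p\in\h$. Then $\mL=\exp X$ with $X=G(z-a,q)\diag(p)G^{-1}(z-a,q)$. By
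(\ref{interp}), $X=X_a^{A(q,p)}$, where
\begin{equation}\label{A}
A(q,p)=\frac1N\sum_jp_j\,\frac{F(q_j)\,\psi(q)}{\psi(q)F'(q_j)} .
\end{equation}
A matrix $B\in\sln$ defines the vector field $\dot\psi=\psi B$ on $\PP^{N-1}$, and every holomorphic vector
field arises in this way from a unique $B$. The zeros $q_j$ of $\psi F$ move with the velocities
$v_j^B=-\psi BF(q_j)/\psi F'(q_j)$. Thus
\begin{equation}\label{vf}
\tr\bigl(BA(q,p)\bigr)=-\frac1N\sum_jp_jv_j^B(q).
\end{equation}
In particular, the matrices $A(q,p)$, with $q$ in any open set, span $\sln$.

\paragraph{Absence of poles in $q$.} Let $\varphi$ be a holomorphic function on an open set
$U\subset\h/\mathsf W$, and let $\tilde U\subset\h$ be the preimage of $U$. We claim that
$\mT(a,a;q,e^{\nabla\varphi(q)})$ is holomorphic on all of $U$.

Let $\mathcal O_s$ be the space of holomorphic functions on $\tilde U+s\hbar\epsilon_1$ invariant under
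$\mathsf W_0=S_N\ltimes(\Lambda\otimes\hz)$. Multiply the $j$-th term of $L(z;a,a)$ by $e^{p_j/\ell}$,
where $p=\nabla\varphi(q-s\hbar\epsilon_1)$. The resulting operator takes a function from
$\mathcal O_{s+1}$ to a $\mathsf W_0$-invariant function with at most simple poles on the hyperplanes
$q_i-q_j\in\Lambda$. These hyperplanes are fixed by reflections in $\mathsf W_0$, so the poles are absent.
The operator therefore maps $\mathcal O_{s+1}$ to $\mathcal O_s$.

The product of $n$ such operators commutes with multiplication by functions on $U$. The map
$\h/\mathsf W_0\to\h/\mathsf W$ is a finite map of projective spaces, so the sheaf $\mathcal O_0$ is
locally free over $U$. Hence the trace of the product is holomorphic on $U$. At a regular point the fibre
of $\mathcal O_0$ is $W_0(q,1)$, and a path of winding number $w$ acquires the factor $e^{(p,w)}$. So the
trace equals $\mT(a,a;q,e^{\nabla\varphi(q)})$, which proves the claim.

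For $\varphi=0$ we see that $\mT_0(a)=\mT(a,a;q,1)$ is holomorphic on $\PP^{N-1}$, hence independent of
$q$. The derivative $\nabla_p\mT|_{p=0}$ is an ${\rm End}\,\mH$-valued vector field on the regular part of
$\PP^{N-1}$. Its pairing with every $d\varphi$ is holomorphic, so it is a holomorphic vector field. By
(\ref{vf}) there is a linear map $\hat J_a:\sln\to{\rm End}\,\mH$, meromorphic in $a$, such that
\begin{equation}\label{first}
\mT(a,a;q,e^p)=\mT_0(a)+\hat J_a\bigl(A(q,p)\bigr)+O(|p|^2).
\end{equation}

\subsection{Commutation relations}

Take $\mL_2=1$ in (\ref{exch}), with $a_2=b_2=c$ and $c,y$ generic. The parameters are admissible, and
$\mL_1'=\mL_1$, $\nu'=1$. So $\mT_0(c)$ commutes with all the operators $\mT$. By (\ref{Tt}) it also
commutes with $t(z)$. Thus $\mH=\Hr\oplus\mH^{\rm nil}$, where every $\mT_0(c)$ is nilpotent on
$\mH^{\rm nil}$, and both summands are invariant under $\mT$ and $t(z)$. On $\Hr$ we define the currents
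\[
J_a(A)=\tr\bigl(AJ(a)\bigr)=\mT_0(a)^{-1}\hat J_a(A).
\]

Now let $\mL_1=\exp(\eps_1X_a^A)$ and $\mL_2=\exp(\eps_2X_c^B)$, where $A=A(q,p)$, $B=A(y,p')$ and
$a,c,q,y$ are generic. For small $\eps_1,\eps_2$ the parameters are admissible. If one of $\eps_1,\eps_2$
vanishes, then $\mL_i'=\mL_i$. Hence $\log\mu'=O(\eps_1)$ and $\log\nu'=O(\eps_2)$, and modulo
$\eps_1^2,\eps_2^2$ we have
\[
\mL_1'=1+\eps_1X_a^A+\eps_1\eps_2X_a^{A'},\qquad \mL_2'=1+\eps_2X_c^B+\eps_1\eps_2X_c^{B'}
\]
with some $A',B'\in\sln$. By (\ref{first}), the operators $\mT_0(a)^{-1}\mT_1'$ and $\mT_0(c)^{-1}\mT_2'$
have the same expansions with $J$ in place of $X$. The coefficients of $\eps_1\eps_2$ in (\ref{exch}) are
\[
[X_a^A,X_c^B]=X_a^{A'}+X_c^{B'},\qquad [J_a(A),J_c(B)]=J_a(A')+J_c(B').
\]
The residues of the first equality determine $A'$ and $B'$. We obtain, by linearity for all $A,B$,
\begin{equation}\label{JJ}
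[J_a(A),J_c(B)]=J_a\bigl([A,X_c^B(a)]\bigr)+J_c\bigl([X_a^A(c),B]\bigr).
\end{equation}
This is (\ref{gaudin}) written in components.

\paragraph{The representation.} For generic $a$, the left-hand side of (\ref{JJ}) is regular at
$c=a+\omega$, $\omega\in\Gamma$. The vanishing of the residue of the right-hand side gives
$J_{a+\omega}(\Ad_\omega A)=J_a(A)$ for commutators $A$, hence for all $A$. So $J_a(X(a))$ is an elliptic
function of $a$ for every $X\in\g$. Let $S\subset\CC/\Gamma$ be the finite set of poles of $J$, and let
$\g_S\subset\g$ consist of the elements regular on $S$. Put
\[
\pi(X)=-\sum_{c\in S}\res_{a=c}J_a(X(a)),\qquad X\in\g_S .
\]
By the residue theorem, $\pi(X_a^A)=J_a(A)$. The map $\pi$ factors through the jet algebra
$\bigoplus_{c\in S}\sln\otimes\CC[u]/u^k$ for some $k$. Relation (\ref{JJ}) says that
$\pi([X,Y])=[\pi(X),\pi(Y)]$ for $X=X_a^A$, $Y=X_c^B$. By the spanning property, applied to two disjoint
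sets $U$, this holds for all $X,Y\in\g_S$.

Formulas (\ref{Tt}), (\ref{shiftL}) and (\ref{first}) give
$t(z)J_a(A)=J_a(Q_1^{-\kappa}AQ_1^{\kappa})\,t(z)$. Since $Q_1^{-\kappa}X(z)Q_1^\kappa=X(z-\eta)$, this is
(\ref{sym}). Therefore $\pi$ commutes with $t(w)^{-1}t(z)$ whenever $t(w)$ is invertible, and in particular
with the Hamiltonian of the homogeneous chain, which is a logarithmic derivative of $t$. The remaining
commutativity statements in (II) follow from $Q_1^N=1$.

\paragraph{Nontriviality.} For $a=b$ each tensor factor in (\ref{paths}) is a projector of rank one.
Counting the paths, we get
\begin{equation}\label{trace}
\tr\mT(a,a;q,\mu)=\ell^{N-1}\sum_{w}\frac{n!}{\prod_j(n/N+\ell w_j)!}\,\mu^w ,
\end{equation}
where $w\in\hz$ and $\ell w_j\ge-n/N$. So $\mT_0(a)$ is not nilpotent and $\Hr\ne0$. By (\ref{torus}),
$\mT(a,a;q,\mu)$ is nilpotent on $\mH^{\rm nil}$, and on $\Hr$ it equals $\mT_0(a)\exp J_a(A(q,p))$ for
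$\mu=e^p$. Hence $(p,w)$ is an eigenvalue of $J_a(A(q,p))$ for every $w$ in (\ref{trace}). For $n\ge N\ell$
there are nonzero $w$ among them. This completes the proof of (II).

\subsection{Factorization of the cyclic transfer matrices}

The group $\prod_{c\in S}{\rm SL}_N(\CC[u]/u^k)$ is simply connected, so $\pi$ integrates to a
representation $\rho$ of it. Fix $a,b$ outside $S$, with $a\not\equiv b$. Choose representatives of the
points of $S$, and branches of $(\Delta(z-a)/\Delta(z-b))^{1/N}$ near them. Then $\rho(\hat\mL)$ is
holomorphic in $(q,\mu)$, and we put $C=\rho(\hat\mL)^{-1}\mT$ on $\Hr$.

Use (\ref{exch}) with $\mL_1=\mL$ and $\mL_2=\exp(\eps Y)$, where $Y=X_c^{A(y,p)}$ and $c,y$ are generic.
In the first order in $\eps$,
\begin{equation}\label{cov}
\mL Y=Y'\mL+\dot\mL,\qquad \mT\pi(Y)=\pi(Y')\mT+\dot\mT .
\end{equation}
Here $Y'\in\g$ has no poles other than those of $Y$, and the dot is the derivative along some tangent
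vector $(\dot q,\dot\mu)$. By linearity (\ref{cov}) holds for sums of such $Y$. By the spanning property,
their jets on $S\cup\{a,b\}$ can be prescribed arbitrarily.

The element $Z=\dot\mL\mL^{-1}=\mL Y\mL^{-1}-Y'$ of $\g$ has poles only at $a$ and $b$, with the same
principal parts as $\mL Y\mL^{-1}$. The derivative of $\rho(\hat\mL)$ is $\pi(Z)\rho(\hat\mL)$, so
(\ref{cov}) gives
\begin{equation}\label{Cdot}
\dot C=\rho(\hat\mL)^{-1}\bigl(\mT\pi(Y)-\pi(\mL Y\mL^{-1})\mT\bigr)=[C,\pi(Y)].
\end{equation}
Suppose first that $Y$ vanishes at $a$ and $b$. Then $Z=0$. By (\ref{H}) the map $(q,\mu)\mapsto\mL$ is an
immersion, so $\dot C=0$. The jets of $Y$ on $S$ are still arbitrary, hence $C$ commutes with $\pi$. Now
(\ref{Cdot}) shows that $\dot C=0$ for every $Y$.

It remains to see that every tangent vector occurs. Near $z=a$ we have
$\mL=V_1\diag(z-a,1,\dots,1)V_2$, with $V_1,V_2$ invertible and holomorphic in $z,q,\mu$. For any
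$(\dot q,\dot\mu)$, the matrix $\dot\mL\mL^{-1}$ therefore has the same principal part as
$\mL V_2^{-1}\dot V_2\mL^{-1}$. So we may prescribe for $Y$ at $a$ the traceless part of the jet of
$V_2^{-1}\dot V_2$. The same argument applies at $b$, with $(z-b)^{-1}$ in place of $z-a$.

Thus $C$ depends only on $a$ and $b$:
\begin{equation}\label{fact}
\mT(a,b;q,\mu)=C(a,b)\,\rho(\hat\mL).
\end{equation}
By continuity this also holds for $a\equiv b$. Substituting (\ref{fact}) into (\ref{exch}), we see that
the operators $C(a,b)$ commute. This proves (III).

\section{The eight-vertex model}

In this section $N=2$, so that $\delta=\eta$, $q_2=-q_1$ and $Q_1^2=1$. A class $c+\Gamma$ consists,
modulo $\frac12\Lambda$, of $\ell$ points spaced by $\eta$. It is called a {\it complete string}.

\subsection{The multiplets}

It is convenient to remove the poles. Put
\[
\tilde L=e(z-b)\theta(2z-2b)\,L,\qquad \tilde\mL=\Delta(z-b)\,\mL,
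\]
and let $\tilde\mT$ be the transfer matrix of $\tilde L$. All three are entire in $a$ and $b$. Define
\begin{equation}\label{D}
D(a)=\tilde\mT(a,a+\eta;q,1).
\end{equation}
Up to normalization and the spin reversal $(Q_1^\kappa)^{\otimes n}$, this is the transfer matrix whose
auxiliary space is Sklyanin's representation of spin $(\ell-1)/2$ \cite{Skl}. This explains the name
``fused'', but is not used below. The classical matrix for (\ref{D}) is $\mL=Q_1^\kappa$. By (\ref{Tt}) and
(\ref{fact}), the operators $t(z)t(w)$ and $D(a)^2$ commute with each other, with $\pi$ and with all
$C(a,b)$. Let $\mH_\lambda\subset\Hr$ be one of their joint generalized eigenspaces.

Take a composition series of $\mH_\lambda$ with respect to $\pi(\g_S)$ and the $C(a,b)$, and let $V$ be
one of its factors. The operators $C(a,b)$ are scalar on $V$, so $V$ is an irreducible $\g_S$-module. The
jets vanishing on $S$ form a nilpotent ideal equal to its commutator with the whole jet algebra, so they
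act on $V$ by zero. Hence
\begin{equation}\label{V}
V=\bigotimes_{c\in S}{\rm Sym}^{m_c}\CC^2,\qquad
\tilde\mT\big|_V=\tilde C(a,b)\bigotimes_{c\in S}{\rm Sym}^{m_c}\tilde\mL(c),
\end{equation}
with a scalar function $\tilde C$. For any $a,b$ the matrices $\tilde\mL(c)$ are nonzero for generic $q,\mu$,
so $\tilde C$ is entire. It is not identically zero, because $V$ comes from $\Hr$. Relation (\ref{aswap}) gives
\[
\tilde C(a_1,b_1)\,\tilde C(a_2,b_2)=\tilde C(a_2,b_1)\,\tilde C(a_1,b_2).
\]
Thus $\tilde C$ is the product of an entire function of $a$ and an entire function of $b$.

\paragraph{Reflection of the spin.} For $N=2$ these two functions are related. Define a bilinear form on
$\CC^2$ by $\langle f(u),f(v)\rangle=e(u)\theta(v+u)\theta(v-u)$. By (\ref{interp}),
\[
\tilde L=\sum_{j=1}^2\frac{e(q_j)}{\theta(2q_j)}\,f(z-a+q_j)\,\langle f(z-b-q_j),\cdot\,\rangle\,T_j .
\]
For $\chi=e(q_1^2/\hbar)$ we have $\chi^{-1}T_j\chi=e(q_j+\eta/2)T_j$. Identifying $\CC^2$ with its dual by the
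form, we get
\[
\tilde L(z;a,b)=e(-\eta/2)\,\chi^{-1}M(z;a,b-\eta)\,\chi .
\]
Multiplication by $\chi$ changes $\mu_j$ to $\mu_je(\ell q_j)$. The classical matrix $\mM(z;a,b-\eta)$ with these
multipliers is $\tilde\mL$, written in the same way through $F$, with $Q_1^\kappa$ applied to the second tensor
factor. Section \ref{s:fourier} therefore gives, for almost all parameters,
\[
\tilde\mT(a,b;q,\mu)=\tilde\mT(b-\eta,a+\eta;q',\mu'),\qquad
\tilde\mL(z;a,b;q,\mu)=\tilde\mL(z;b-\eta,a+\eta;q',\mu').
\]
Here $\mu'_1\mu_2'=1$ by (\ref{detL}), since $\Delta(z+\eta)=(-1)^\kappa\Delta(z)$. Comparing with (\ref{V}), we
find $\tilde C(a,b)=\tilde C(b-\eta,a+\eta)$. Hence $\tilde C(a,b)=\mQ(a)\mQ(b-\eta)$ with an entire function $\mQ$.

\paragraph{Multiplicities.} Put $b=a+\eta$ and $\mu=1$ in (\ref{V}). Then
$\tilde\mL(z)=(-1)^\kappa\Delta(z-a)Q_1^\kappa$. So $D(a)$ acts on $V$ as the function $d(a)$ of (\ref{QQP})
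times a constant involution. The eigenvalue $d(a)^2$ of $D(a)^2$ is the same for all composition factors of
$\mH_\lambda$. At each point of the string $c+\Gamma$, the order of $d$ is at least $m_c$ and has the parity of
$m_c$. Outside these strings the order is even.

We have arrived at the following result. {\it The zeros of $d$ of odd order form complete strings. If there are
$m$ of them, the dimension $\prod(m_c+1)$ of each composition factor, and hence $\dim\mH_\lambda$, is divisible
by $2^m$. If no complete string consists entirely of multiple zeros of $d$, then every composition factor is
the tensor product of $m$ two-dimensional evaluation modules placed at these strings.}

\subsection{The regular subspace}

Let $z_1=\dots=z_n=0$. We show that $\det\mT_0(a)$ does not vanish identically in $a$ and $\tau$.

\paragraph{The case $\kappa=1$.} Take $\tau=i\eps$ with $\eps\to+0$. In a fixed basis of $\CC^2$ the vector
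$f(u)$ is proportional to $(\vartheta(u),\vartheta(u+\frac12))$, where by Poisson summation
\[
\vartheta(u)=\sum_{k\in\ZZ}e(ku+k^2\tau/4)=\sqrt{2/\eps}\,\sum_{k\in\ZZ}e^{-2\pi(u-k)^2/\eps}.
\]
For real $u$, the line $\CC f(u)$ tends to the first coordinate line if ${\rm dist}(u,\ZZ)<\frac14$, and to the
second one if ${\rm dist}(u,\ZZ)>\frac14$.

Put $a=-\frac14$ and $q_1=\frac1{4\ell}$. A path in (\ref{paths}) is a walk of a point $x\in\mathbb R/\ZZ$ with
steps $\pm\frac1{2\ell}$, which never meets $0$ or $\frac12$. The step $\pm$ carries the projector onto
$f(\frac14\pm x)$ along $f(\frac14\mp x)$. In the limit this is the matrix unit $E_{22}$ for the step directed
towards $\frac12$, and $E_{11}$ for the step directed towards $0$. So $\mT_0$ tends to a diagonal matrix. A word in
the letters $1,2$ determines a walk from each starting point, and the diagonal entry counts the closed walks.

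The function $\xi=2\ell\,{\rm dist}(x,\ZZ)$ maps the $\ell$ starting points bijectively onto
$\{\frac12,\frac32,\dots,\ell-\frac12\}$. The two letters act on $\xi$ by
\[
\xi\mapsto\max\bigl(\xi-1,\tfrac12\bigr),\qquad \xi\mapsto\min\bigl(\xi+1,\ell-\tfrac12\bigr).
\]
Both maps are nondecreasing, so any composition of them has a fixed point. Since $n$ is even, the end of the walk
is again one of the starting points, and a fixed point gives a closed walk. All the diagonal entries are therefore
positive, and $\det\mT_0\ne0$ for small $\eps$.

\paragraph{Arbitrary $\kappa$.} The entries of (\ref{paths}) expand in powers of $e(\tau/4)$. The coefficients are
rational functions of $e(a)$ and $e(q_1)$ over the field $\mathbb Q(e(\eta))$, and the set of paths does not depend
on $\kappa$. For odd $\kappa$, the automorphism $e(\frac1{2\ell})\mapsto e(\frac\kappa{2\ell})$ of this field takes
the series for $\kappa=1$ to the one for the given $\kappa$. So the determinant is again nonzero. For even $\kappa$,
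the number $\kappa+\ell$ is odd. Replacing $\kappa$ by $\kappa+\ell$ shifts $\eta$ by $\frac12$, which conjugates
$\mT_0$ by $\bigotimes_sQ_1^{s-1}$.

The set of $\tau$ for which $\det\mT_0(a)$ vanishes identically in $a$ is thus a proper analytic subset of the upper
half-plane, that is, a discrete set. Outside it $\Hr=\mH$. This finishes the proof of (IV).

\section{Conclusion}

We have constructed an action of the elliptic $\sln$ current algebra which commutes with the Hamiltonians of the
Baxter-Belavin chain at roots of unity. The cyclic transfer matrices represent the corresponding group, and the group
elements are the factorized classical Lax matrices on the isogenous curve. For the homogeneous eight-vertex model of
even length and generic modulus, the algebra acts on all states. Formula (\ref{QQP}) locates the evaluation points,
its second factor playing the role of the Drinfeld polynomial. The powers of two in the multiplicities come from the
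two-dimensional evaluation modules.

Three questions are left open. The first is whether each multiplet fills its eigenspace for generic parameters, so that
the multiplicity is exactly $2^m$. The second is whether $\Hr=\mH$ generically for $N>2$. The third concerns chains
whose length is not divisible by $N$.

\section{Appendix A: Theta functions}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We use the periodic theta function
\[
\theta(u)=\theta(u|\tau)=\prod_{k\ge0}\bigl(1-e(k\tau+u)\bigr)\bigl(1-e((k+1)\tau-u)\bigr).
\]
It has simple zeros on $\Lambda$ and satisfies $\theta(u+1)=\theta(u)$ and
$\theta(u+\tau)=\theta(-u)=-e(-u)\theta(u)$. The functions
\[
f_\alpha(u)=f_\alpha(u|\tau)=\sum_{k\in\alpha+N\ZZ}(-1)^k\,e\Bigl(ku+\frac{k(k-N)}{2N}\tau\Bigr),\qquad \alpha\in\ZZ/N,
\]
form a basis in the space of entire $1$-periodic functions which acquire the factor $(-1)^Ne(-Nu)$ under
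$u\mapsto u+\tau$. The nonzero elements of this space are the multiples of the products $\prod_{j=1}^N\theta(u-u_j)$
with $\sum u_j=0$. The right-hand side of (\ref{interp}) is such a function of $v$, and it equals $\delta_{jk}$ at
$v=z+q_k$. This proves (\ref{interp}).

With $(Q_1f)_\alpha=e(\alpha/N)f_\alpha$ and $(Q_2f)_\alpha=f_{\alpha+1}$ we have
\begin{equation}\label{heis}
f\bigl(u+\tfrac1N\bigr)=Q_1f(u),\qquad f\bigl(u+\tfrac\tau N\bigr)=-e\bigl(-u+\tfrac{N-1}{2N}\tau\bigr)Q_2f(u).
\end{equation}
These relations fix the determinant as a function of $z$:
\begin{equation}\label{det}
\det g(z,q)=c(q)\,e\bigl(\tfrac12N(N-1)z\bigr)\,\theta(Nz).
\end{equation}

\paragraph{A residue identity.} For $x,x'\in\h$ and $s=B-A$, the function
\[
\frac{f(A+u)\otimes f(B-u)}{\prod_j\theta(u-x_j)\prod_k\theta(x'_k+s-u)}
\]
is elliptic in $u$. The sum of its residues vanishes, that is,
\begin{equation}\label{resid}
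\sum_j\frac{f(A+x_j)\otimes f(B-x_j)}{\prod\limits_{m\ne j}\theta(x_j-x_m)\prod\limits_k\theta(x'_k-x_j+s)}
=\sum_k\frac{f(B+x'_k)\otimes f(A-x'_k)}{\prod\limits_{i\ne k}\theta(x'_i-x'_k)\prod\limits_j\theta(x'_k-x_j+s)} .
\end{equation}

\section{Appendix B: The elliptic $R$-matrix}

The right-hand side of (\ref{R}) has no pole at $u=v$. As a function of $u$ and of $v$ it has the same multipliers as
$f(z_1+u)\otimes f(z_2+v-\eta)$, because $\phi(x,w+\tau)=e(-x)\phi(x,w)$. So (\ref{R}) defines a linear operator. A
common shift of $z_1,z_2$ is absorbed by $u$ and $v$, so this operator depends only on $z=z_1-z_2$. Shifting $z_1$ and
using (\ref{heis}), we get
\[
R\bigl(z+\tfrac1N\bigr)=(Q_1\otimes1)R(z)(Q_1^{-1}\otimes1),\qquad
R\bigl(z+\tfrac\tau N\bigr)=e(\eta)\,(Q_2\otimes1)R(z)(Q_2^{-1}\otimes1).
\]
The only pole modulo $\frac1N\Lambda$ is a simple pole at $z=0$, with residue proportional to $P$. For
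$\hbar\notin\Lambda$ these equations have no nonzero holomorphic solution, so they determine $R$ up to a constant
factor. Therefore $R(z)$ is proportional to the Baxter-Belavin $R$-matrix, which is $R^\eta_{12}(-Nz)$ in the notation
of \cite{ZZ}.

\end{document}
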